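\documentclass[reprint,prl,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\Mpl}{M_\text{pl}}
\newcommand{\Minit}{M_\text{BH}^\text{init}}
\newcommand{\Gm}{\Gamma_\text{merge}}

\begin{document}

\title{A CMB Bound on Primordial Extremal Black Holes as Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that primordial black holes born close to extremality under a dark electromagnetism cannot be all of the dark matter for masses $M$ from $10^{-3}$~g to $5\times10^{14}$~g. Oppositely charged pairs merge around recombination, and their neutral remnants evaporate and ionize the gas. We calculate the merger rate with two effects missing from earlier estimates: the dark electric field keeps torquing a binary long after it forms, and Hawking recoil gives it angular momentum. For $M\lesssim10^{12}$~g, Planck data then limit the dark matter fraction to about $0.013\,(10^8\,\text{g}/M)^{3/34}$. Below $10^5$~g, the exclusion extends to black holes born up to thirty times heavier than they are today. These results assume random initial positions and charges, and that the field at an isolated binary does not grow sharply just after matter-radiation equality. We also derive from Liouville's theorem a lower bound on the merger rate that holds for any slowly varying field.
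\end{abstract}
\maketitle

\section{Introduction}
A neutral primordial black hole (PBH) lighter than about $5\times10^{14}$~g has evaporated by today, so it cannot be dark matter (DM). Bai and Orlofsky~\cite{BO} pointed out a way around this. If the black hole is charged under a dark quantum electrodynamics (dQED) with a very heavy dark electron, evaporation stalls near extremality and Schwinger discharge is negligible. They found that such primordial extremal black holes (PeBHs) could be all of the DM from the Planck mass up to $10^9$~g, with a weaker upper limit if they are born nearly extremal. Later studies have supported and extended this picture~\cite{Pacheco,Santiago,Baker}.

The obvious test is that two opposite charges can merge into a neutral black hole, which then evaporates. The present-day merger rate estimated in Ref.~\cite{BO} exceeds the neutrino bound derived there by more than five orders of magnitude. However, disruption of the binaries in clusters~\cite{Raidal} might lower the rate by up to seventeen orders, so no constraint followed. Liu {\it et al.}~\cite{Liu} improved the estimate by including the electric torque from the nearest neighbor during one free-fall time, and similar estimates exist for other charged relics~\cite{DK,DKR}. Kritos and Silk~\cite{KS} quoted gamma-ray limits from captures in long-lived clusters, to which we return in the discussion section.

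In this letter, we use the mergers that take place near redshift $z=600$, before large clusters exist. They are constrained by the Cosmic Microwave Background (CMB), an idea applied in Ref.~\cite{Dondarini} to the memory-burdened PBH mergers of Ref.~\cite{ZV}. For PeBHs the rate first has to be recalculated. The electric torque does not end after the first orbit, and its accumulation lengthens the merger time of Ref.~\cite{Liu} by a factor of $5\times10^4$. Hawking recoil adds further angular momentum, which depends on the ratio $r\equiv\Minit/M$ of the initial mass to the extremal mass. We find that the rate still exceeds the CMB limit by one to three orders of magnitude when $r$ is of order one. The excluded ranges are given in Table~\ref{tab}. They do not cover large $r$.

\section{$\mbox{PeBH}$ binaries in a dark electric field}
We consider PeBHs with a single mass $M\equiv M_8\times10^8$~g and charges $e'Q=\pm\sqrt{4\pi}M/\Mpl$. They make up a fraction $f$ of the DM and $f_m=0.84f$ of all matter. Their initial positions are Poisson distributed and their signs are random. We assume that there are too few free dark electrons to screen them, and that any other DM is smooth on the scale of a binary.

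Two opposite charges at separation $R$ have a relative acceleration $k/R^2$ with $k=4M/\Mpl^2$. With the scale factor $s$ normalized to one at matter-radiation equality, the Hubble rate is $H_*\sqrt{1+s}/s^2$, where $H_*=2.43\times10^{-13}\,\text{s}^{-1}$~\cite{Planck}. We measure times in units of $H_*^{-1}$ and lengths in units of $(k/H_*^2)^{1/3}$. The unit of velocity is then $\epsilon^{1/3}$ times the speed of light, with
\begin{equation}
\epsilon\equiv kH_*=2.41\times10^{-43}\,M_8~.
\end{equation}
Our reference epoch $z=600$ has $s=5.66$ and $t=7.6$.

In these units, the separation vector obeys
\begin{equation}
\ddot{\bm R}=-\frac{\bm R}{R^3}+\frac{\ddot s}{s}\bm R+\bm F(t)-\frac{\epsilon}{3}\frac{d}{dt}\frac{\bm R}{R^3}~.
\label{eq:eom}
\end{equation}
The last term is the reaction to dipole radiation~\cite{LL}. The term $\bm F$ is the relative acceleration from the dark electric field of the other PeBHs. Since it pushes the two members in opposite directions, it dominates the tidal force.

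The orbits of interest are nearly radial. We describe them by $I=\sqrt a$, with $a$ the semi-major axis, the direction $\hat{\bm n}$ of the apocenter, and the specific angular momentum $\bm\ell\perp\hat{\bm n}$. Averaging over an orbit gives (see Appendix I)
\begin{equation}
\dot I=-\frac{\epsilon}{2\ell^5}~,\qquad
\dot{\bm\ell}=\frac32\,I^2\,\hat{\bm n}\times\bm F~.
\label{eq:secular}
\end{equation}
The second equation is the classical linear Stark effect~\cite{Born}: an eccentric binary has a permanent dipole moment, so the torque does not average away. At fixed $\ell$, the first equation gives the merger time $2I\ell^5/\epsilon$, in agreement with Ref.~\cite{Liu}. A binary has therefore merged by time $t$ if
\begin{equation}
\ell<\ell_*\equiv(b/I)^{1/5}~,\qquad b\equiv\epsilon t/2~.
\label{eq:lstar}
\end{equation}

\section{Initial orbits and Hawking recoil}
The comoving number density is $n=3f_m/2\pi$. For a pair at comoving separation $x$, define $\lambda=x^3$. The probability that a PeBH has an opposite partner in $d\lambda$ is then $f_m\,d\lambda$. For $\lambda\ll1$, Ref.~\cite{AKK} found that the pair turns around at $s\approx\lambda/3$ and forms a binary with
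\begin{equation}
a=\alpha\,\lambda^{4/3}~,\qquad\alpha\approx0.1~.
\label{eq:a}
\end{equation}
Only $k$ enters that calculation, so it carries over unchanged.

Following Ref.~\cite{Raidal}, we keep only isolated binaries. These have no neighbor inside the radius $y_0=f_m^{-1/3}$ that would on average enclose two PeBHs, and they make up a fraction $S=e^{-2}$ of the total. Omitting the rest can only lower the rate.

Neighbors at fixed comoving positions $\bm y_i$ produce the ``frozen'' field
\begin{equation}
\bm F=\frac{\bm g}{2s^2}~,\qquad\bm g=\sum_i\pm\frac{\hat{\bm y}_i}{y_i^2}~.
\end{equation}
Each component of $\bm g$ has variance $\sigma_g^2=4\pi n/(3y_0)=2f_m^{4/3}$. Its fourth cumulant is $4\pi n/(25y_0^5)=0.06\,\sigma_g^4$, so we treat it as Gaussian. Because $dt=s\,ds/\sqrt{1+s}$, every $e$-fold of the radiation era adds the same angular momentum. Integrating \eqref{eq:secular} gives
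\begin{equation}
\bm\ell_\text{field}=\frac34\,aL\,\hat{\bm n}\times\bm g~,\qquad L\approx\ln(1/\lambda)+5~.
\label{eq:L}
\end{equation}
The constant in $L$ is an upper estimate derived in Appendix I. Numerically, $L\approx20$. This angular momentum is $1.5\sqrt\alpha\,L\approx9$ times the free-fall estimate of Ref.~\cite{Liu}.

The second source of angular momentum is the recoil from Hawking emission~\cite{Page80,LP}. It leaves each pair with a Gaussian relative velocity, whose dispersion per component we write as $\kappa/s$. In Appendix II we obtain the semiclassical estimate
\begin{equation}
\kappa\approx1.5\times10^{-7}\;r^{3/2}\,M_8^{1/6}~.
\label{eq:kappa}
\end{equation}
Any other random velocity can be included in $\kappa$. The resulting angular momentum has dispersion $\kappa x$. Recoil also displaces the black holes, but their distribution stays Poisson, and \eqref{eq:a} holds as long as $\kappa\ll x$.

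Adding the two sources, $\bm\ell$ is a two-dimensional Gaussian vector with variance per component
\begin{equation}
\Sigma^2=\alpha^2K^2\lambda^{8/3}+\kappa^2\lambda^{2/3}~,
\label{eq:Sigma}
\end{equation}
where $K\equiv\frac34L\sigma_g=0.94\,Lf^{2/3}$.

\section{Merger rate at recombination}
Nearly all of $\bm\ell$ is acquired long before the merger, so at leading order in $1/L$ we may use \eqref{eq:lstar}. The fraction of PeBHs that have merged is
\begin{equation}
P=Sf_m\int d\lambda\left(1-e^{-Y/2}\right),\qquad Y\equiv\frac{\ell_*^2}{\Sigma^2}~.
\label{eq:P}
\end{equation}
Let $\lambda_m$ be the value of $\lambda$ at which the field alone gives $Y=1$, and let $\kappa_m$ be the recoil that contributes equally to $\Sigma$ there. In terms of $\kappa_0\equiv b^{3/22}$, which equals $1.85\times10^{-6}M_8^{3/22}$ at $z=600$,
\begin{equation}
\lambda_m=\alpha^{-3/4}K^{-15/22}\kappa_0~,\qquad\kappa_m=\alpha K\lambda_m~.
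\end{equation}
We evaluate $L$ at $\lambda_m$. With $v=\lambda/\lambda_m$ and $w=\kappa/\kappa_m$, one has $Y=v^{-14/15}/(v^2+w^2)$. Since $Y\propto t^{2/5}$ at fixed $\lambda$, the merger rate per PeBH, $\Gm=dP/dt$, is given by
\begin{align}
\Gm\,t&=\frac{Sf_m\lambda_m}{5}\int_0^\infty dv\;Ye^{-Y/2}\nonumber\\
&\equiv0.147\,Sf_m\lambda_m\,C(w)~.
\label{eq:rate}
\end{align}
The function $C$ is normalized to $C(0)=1$, where the integral equals $\frac{15}{44}2^{29/44}\,\Gamma(29/44)=0.736$. Numerically, at $z=600$,
\begin{equation}
\Gm\,t\approx2.5\times10^{-8}f^{\frac6{11}}M_8^{\frac3{22}}\left(\frac{18.4}{L}\right)^{\frac{15}{22}}C(w)~,
\label{eq:ratenum}
\end{equation}
and $w\approx0.06\,r^{3/2}M_8^{1/33}$ for $f=1$. At $w=0$, the powers of $f$, $M$ and $t$ agree with Ref.~\cite{Liu} up to the logarithm.

For general recoil, Appendix III gives two lower bounds that use only binaries with $v\le1$:
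\begin{equation}
C(w)\ge\frac{1}{4(1+w^2)}~,\qquad C(w)\ge\frac{20\,(1-w^{-1/7})}{1+w^2}~.
\label{eq:C}
\end{equation}
The first needs only $0.6\le v\le1$. The second is stronger at large $w$ but relies on binaries down to $v\sim w^{-15/7}$. Both fall roughly as $r^{-3}$.

Let us now estimate the error from holding $\ell$ fixed. A relative drift $\eta$ changes a merger time by a factor between $(1-\eta)^5$ and $(1+\eta)^5$. It therefore changes the number of mergers in an interval $\Delta\ln t$ by a fraction of at most about $10\eta/\Delta\ln t$. Between $t/10$ and $t$, the logarithm $L$ grows by only $0.7$, so $\eta\lesssim0.04$ for $v\le1$. Over $1100>z>300$, where $\Delta\ln t\approx2$, the error is about 20\%. Relativistic precession turns $\hat{\bm n}$ during the same late period but cannot increase the size of the torque beyond $\frac32a|\bm F|$.

The frozen field is accurate when $f_ms\ll1$. For $f\gtrsim0.1$, the neighbors start to move before $z=600$. We \emph{assume} that the field at an isolated binary then stays within a few times its frozen value. A factor of three would raise the error above to about 50\%. We have not derived this assumption in the nonlinear regime, but two facts support it. First, the sphere of radius $y_0$ has no net charge and no excess mass, so it does not pull the neighbors in. Second, charge fluctuations do not grow in linear theory. The charge contrast obeys $\ddot\Delta+2H\dot\Delta+\omega^2\Delta=0$ with $\omega^2\propto s^{-3}$, so that
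\begin{equation}
\frac{d}{dt}\left(\Delta^2+\frac{\dot\Delta^2}{\omega^2}\right)=-\frac{H\dot\Delta^2}{\omega^2}\le0~.
\end{equation}

\section{Constraints from the CMB}
Each merger leaves a neutral black hole of mass $M_f\le2M$. For $M\lesssim10^{13}$~g it evaporates within a Hubble time, and we take the products to be Standard Model particles with the usual Hawking fractions. The power deposited per unit volume is $\zeta f\,\Gm\,\rho_\text{DM}$, where $\zeta=f_\text{eff}M_f/2M$ and $f_\text{eff}$ is the deposition efficiency.

Ref.~\cite{Slatyer} finds $f_\text{eff}\approx0.4$ for energetic photons and electrons and about $0.14$--$0.2$ for the other channels apart from neutrinos. That calculation reaches 10~TeV, and the efficiency is expected to persist at higher energies because the cascade is fast. Primary neutrinos carry only 6\% of the Hawking power~\cite{BO}, so $f_\text{eff}\approx0.15$. We adopt $\zeta=0.1$, which allows a third of the mass to be radiated during the inspiral and merger.\footnote{The area theorem~\cite{Hawking71} requires $16\pi M_f^2\ge2\times4\pi M^2$, or $M_f\ge M/\sqrt2$. Even this extreme gives $\zeta\approx0.05$. It would raise $f_\text{max}$ in Table~\ref{tab} by a factor of 1.6 and lower $r_\text{max}$ by less than 30\%.}

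Planck limits a deposited power of the form $p_\text{ann}\rho_\text{DM}^2$ to $p_\text{ann}<3.2\times10^{-28}\,\text{cm}^3\,\text{s}^{-1}\,\text{GeV}^{-1}$ at 95\% confidence~\cite{Planck}. The signal is controlled by the deposition near $z=600$~\cite{Finkbeiner,Slatyer}, so we match the two powers there. The choice is not critical: the equivalent $p_\text{ann}$ from mergers is 0.4 times as large at $z=1100$ and grows toward lower redshift. With $\rho_\text{DM}=274~\text{GeV}/\text{cm}^3$ and an age of $3.1\times10^{13}$~s, the constraint is
\begin{equation}
f\,\Gm\,t<2.8\times10^{-11}\times(0.1/\zeta)~.
\label{eq:CMB}
\end{equation}

Let $N$ be the factor by which \eqref{eq:ratenum} exceeds this limit for $f=1$ and $w=0$. For black holes born near extremality, $w\ll1$ and $f<f_\text{max}=N^{-11/17}$. Up to the slow variation of $L$,
\begin{equation}
f\lesssim0.013\times\left(\frac{10^8\,\text{g}}{M}\right)^{3/34}.
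\label{eq:fmax}
\end{equation}

\begin{table}[t]
\caption{CMB constraints for $\zeta=0.1$. The values of $L$, $\lambda_m$ and $N$ are for $f=1$. The fraction $f_\text{max}$ applies to black holes born near extremality, and $f=1$ is excluded for all $r<r_\text{max}$. The first three values of $r_\text{max}$ use the second bound in \eqref{eq:C} and the others use the first. Starred values are set by the condition \eqref{eq:delta}. From $10^9$~g upward, larger $r$ is already constrained by the initial evaporation~\cite{BO}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$M$ [g]&$L$&$\lambda_m$&$N$&$f_\text{max}$&$r_\text{max}$\\\hline
$10^{-3}$&22.0&$4.2\times10^{-8}$&25&0.13&55\\
$1$&21.0&$1.1\times10^{-7}$&66&0.07&70\\
$10^{2}$&20.4&$2.1\times10^{-7}$&130&0.05&85\\
$10^{5}$&19.4&$5.6\times10^{-7}$&330&0.024&30\\
$10^{6}$&19.1&$7.8\times10^{-7}$&460&0.019&$20^*$\\
$10^{7}$&18.7&$1.1\times10^{-6}$&640&0.016&$7^*$\\
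$10^{8}$&18.4&$1.5\times10^{-6}$&890&0.013&$3^*$\\
$10^{9}$&18.1&$2.1\times10^{-6}$&1200&0.010&1.4\\
$10^{12}$&17.1&$5.5\times10^{-6}$&3300&0.006&--
\end{tabular}
\end{ruledtabular}
\end{table}

For larger $r$, the case $f=1$ remains excluded as long as $NC(w)>1$. One more effect has to be checked here. Before evaporating, the heavier progenitors attract each other more strongly than \eqref{eq:a} assumes. If evaporation ends at $s_\text{ev}$, this reduces the separation at turnaround by a fraction of at most about (see Appendix II)
\begin{equation}
\delta=\frac{(r-1)^2}{2r}\,\frac{s_\text{ev}}{\lambda}\left(1+\ln\frac{\lambda}{s_\text{ev}}\right).
\label{eq:delta}
\end{equation}
We require $\delta<1/4$ at the smallest $\lambda$ used. The results are shown in Table~\ref{tab}. For $M\le10^5$~g, one has $\delta\lesssim0.04$ and the exclusion reaches at least $r\approx30$. For the starred entries, $\delta$ approaches $0.2$ but the rate is still at least five times the limit.

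Above $10^{13}$~g, the remnants outlive recombination and are constrained as ordinary PBHs. It is then enough to count the mergers completed by $s=0.3$, or $t=0.04$, which is still in the radiation era. At $w=0$, Eq.~\eqref{eq:P} gives $P=1.08\,Sf_m\lambda_m$. For $f=1$, this rises from $4\times10^{-7}$ at $10^{13}$~g to $8\times10^{-7}$ at $5\times10^{14}$~g, and the remnants carry a fraction $PM_f/2M$ of the DM mass. For neutral PBHs, the CMB and gamma-ray limits on that fraction are a few times $10^{-8}$ or less from $3\times10^{13}$~g to $5\times10^{14}$~g, and about $2\times10^{-7}$ at $10^{15}$~g~\cite{Carr10,Carr21}. So $f=1$ is excluded up to $M\approx5\times10^{14}$~g, above which a black hole needs no charge to survive.

\section{A floor on the merger rate}
At later times the binaries sit in clusters, and we have no model for $\bm F$. The concern raised in Ref.~\cite{BO} is that perturbations move binaries out of the small-$\ell$ region and thereby switch off the mergers. When recoil is important, Liouville's theorem limits this effect, because the same perturbations must move other binaries in.

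The theorem applies even though the binaries radiate. The last term of \eqref{eq:eom} can be written as
\begin{equation}
-\frac{\epsilon}{3R^3}\left(\delta_{ij}-3\hat R_i\hat R_j\right)\dot R_j~.
\end{equation}
This matrix is traceless, so the force has no divergence in velocity space. The other forces are Hamiltonian. Hence the distribution function is constant along trajectories, and the merger rate is its flux through $I=0$:
\begin{equation}
\Gm=\left\langle\int d^2\ell\;\frac{\epsilon}{2\ell^5}\,\mathcal F_0(I_0,\ell_0)\right\rangle.
\label{eq:flux}
\end{equation}
Here $(I_0,\ell_0)$ is the starting point of the trajectory that reaches $I=0$ at time $t$ with angular momentum $\bm\ell$. The average is over $\hat{\bm n}$ and over field histories. The initial distribution, which follows from \eqref{eq:a} and the recoil alone, is
\begin{equation}
\mathcal F_0(I,\ell)=\frac{3f_m}{4\pi\alpha^{1/4}\kappa^2\sqrt I}\,\exp\left(-\frac{\sqrt\alpha\,\ell^2}{2\kappa^2I}\right).
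\label{eq:F0}
\end{equation}

Suppose that for a fraction $p_J$ of the binaries, the field varies slowly compared to the orbit and has total impulse $\int_0^t|\bm F|\,dt'\le J$. We show in Appendix III that \eqref{eq:secular} and \eqref{eq:flux} then imply
\begin{equation}
\Gm\,t\ge4.2\,p_Jf_m\frac{\kappa_0^3}{\kappa^2}\left[(43J)^{-\frac1{22}}-0.96\left(\frac{\kappa_0}{\kappa}\right)^{\frac17}\right].
\label{eq:floor}
\end{equation}
This holds at any time, for any direction and time dependence of the field, and with precession included. It is useful when $\kappa$ is large enough to make the bracket positive.

As an example, take $f=1$, $M=1$~g and $r=300$, which is not excluded by Table~\ref{tab}. Today $\kappa_0=5.5\times10^{-7}$, and \eqref{eq:floor} gives
\begin{equation}
\Gm\gtrsim\{16,\,9,\,2\}\times10^{-29}\,p_J~\text{s}^{-1}
\end{equation}
for $J=\{10^2,\,10^3,\,10^4\}$. For comparison, the radiation era contributes $J\approx20$. A hundredfold increase in the impulse thus costs less than a factor of ten. Searches for DM decaying to quarks at the same energies reach rates of $10^{-30}\,\text{s}^{-1}$~\cite{Ishiwata}. We do not claim a limit from this, since we have not calculated $p_J$.

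\section{Discussion and conclusions}
The limits in Ref.~\cite{KS}, from $f<10^{-7}$ at $10^9$~g to $f<3\times10^{-5}$ at $10^4$~g, are numerically stronger than ours. They require clusters of $N_\text{cl}\gtrsim2000$ members that survive to low redshift, and we have not been able to reconcile them with energy conservation. The capture rate in Eq.~(4) of that work is $48\,fN_\text{cl}^{-33/20}(M/10^{10}\,\text{g})^{-3/5}\,\text{Myr}^{-1}\,\text{pc}^{-3}$. Over the age of the universe, it merges a fraction $2\times10^{-10}fN_\text{cl}^{-33/20}(M/10^{10}\,\text{g})^{2/5}$ of the DM, which is below $10^{-15}$ for these masses. The isotropic gamma-ray background~\cite{Fermi} holds about $10^{-9}$ of the DM energy density. We therefore do not regard those limits as established.

Two regions of the original window remain open. The first has $M\gtrsim10^6$~g and $r$ above the starred values in Table~\ref{tab}. Our calculation stops there because the progenitors pull the pairs together before evaporating, and not because the rate has become small. The second is large $r$ at any mass, where recoil lowers our bound on the rate below the CMB limit. This includes the formation mechanism of Ref.~\cite{BO}, which has $r\gtrsim10^4$. An $N$-body simulation with dQED forces would test our assumption about the field after equality and determine $p_J$. It could also include the 86\% of binaries that we discarded and treat a spread of masses.

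In summary, under the assumptions stated above, mergers near recombination rule out black holes born close to extremality as all of the DM from $10^{-3}$~g to $5\times10^{14}$~g. Below $10^5$~g, a PeBH that explains DM must have radiated more than about 97\% of its initial mass. The recoil that lets such a population evade the CMB bound also puts a floor under its present merger rate, which makes it a target for high-energy cosmic ray and neutrino searches.

\appendix
\section{Appendix I: orbit averages}
Let $j=\ell/I=\sqrt{1-e^2}$, with $e$ the eccentricity. A Kepler orbit has
\begin{equation}
\langle\bm R\rangle=\tfrac32ae\,\hat{\bm n}~,\quad
\langle R^{-3}\rangle=\frac1{a^3j^3}~,\quad
\langle R^{-4}\rangle=\frac{3-j^2}{2a^4j^5}~.
\end{equation}
The first average gives the torque in \eqref{eq:secular}. A slowly varying field leaves the adiabatic invariant $I$ unchanged. The radiation term in \eqref{eq:eom} gives $\dot E=-\epsilon\langle R^{-4}\rangle/3$ and $\dot\ell=-\epsilon\ell\langle R^{-3}\rangle/3$. Using $E=-1/(2I^2)$,
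\begin{equation}
\dot I=-\frac{\epsilon}{2\ell^5}\left(1-\frac{\ell^2}{3I^2}\right),\qquad
\dot\ell=-\frac{\epsilon}{3I^3\ell^2}~.
\end{equation}
The fractional loss of $\ell$ is smaller than that of $I$ by $\mathcal O(j^2)$, which leaves \eqref{eq:secular} for $j\ll1$. At $\lambda=\lambda_m$, one has $j\sim10^{-3}$. These equations satisfy $\partial_I\dot I+\ell^{-1}\partial_\ell(\ell\dot\ell)=0$. The conservative forces preserve $d^2\ell\,d^2\hat n$ at fixed $I$, so the averaged flow preserves $dI\,d^2\ell\,d^2\hat n$, as used in \eqref{eq:flux}. Gravitational radiation is smaller than dipole radiation by $\epsilon^{2/3}/\ell^2\lesssim10^{-10}$.

To find the constant in $L$, we treat the first infall separately. With $R=sx\xi$, the radial equation in the radiation era is
\begin{equation}
\frac{d}{ds}\left(s\frac{d\xi}{ds}\right)=-\frac{1}{\lambda\xi^2}~,\qquad\xi(0)=1~.
\label{eq:xi}
\end{equation}
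It implies $\xi\le1-s/\lambda$ until the first pericenter. The torque during this stage adds $\frac12g_\perp x\int\xi\,ds\le\frac14g_\perp x\lambda$ to $\ell$, where $g_\perp=|\hat{\bm n}\times\bm g|$. This contributes at most $1/(3\alpha)=3.3$ to $L$. The first pericenter comes after turnaround, so the later orbits contribute at most
\begin{equation}
\int_{\lambda/3}^{s}\frac{ds'}{s'\sqrt{1+s'}}=\ln\frac{12}{\lambda}-2\,\text{arsinh}\frac1{\sqrt s}~.
\end{equation}
At $s=5.66$ this is $\ln(1/\lambda)+1.7$, and the sum is \eqref{eq:L}.

Post-Newtonian terms~\cite{Khalil} advance the apocenter by an angle of order $10\,\epsilon^{2/3}/\ell^2$ per orbit. For a binary with $v=1$ that merges at time $t$, the total angle at time $t'$ is of order
\begin{equation}
3\,(t/2)^{4/11}\epsilon^{1/33}K^{13/11}\,\frac{t'}{t}\sim10\,\frac{t'}{t}~.
\end{equation}
Precession thus affects only the last decade in time. It starts earlier for $v<1$, but there the field contributes a smaller share of $\ell_*$, proportional to $v^{22/15}$.

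\section{Appendix II: recoil and mass loss}
In this appendix, masses and temperatures are in Planck units. A quantum of energy $E$ changes the velocity $\bm u$ of a black hole of mass $M'$ by $E/M'$ in a random direction. For the Hawking spectrum~\cite{Page76} we take $\langle E^2\rangle/\langle E\rangle\approx6T$. Writing $M'=M\cosh\chi$, the temperature is $T=e^{-2\chi}\sinh\chi/(2\pi M)$. The total variance is then bounded by
\begin{align}
\langle u^2\rangle&\approx6\int\frac{T\,dM'}{M'^2}\le\frac{3}{\pi M^2}\int_0^\infty e^{-2\chi}\tanh^2\!\chi\,d\chi\nonumber\\
&=\frac{3(3-4\ln2)}{2\pi M^2}=\frac{0.11}{M^2}~.
\end{align}
Each component of the relative velocity of a pair has dispersion $\sqrt{2\langle u^2\rangle/3}\lesssim0.3/M$.

Most of this is acquired at the end of evaporation, at the time $\tau=0.41\,\text{s}\times(\Minit/10^9\,\text{g})^3$~\cite{Carr10}. The scale factor is then
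\begin{equation}
s_\text{ev}\approx\sqrt{2H_*\tau}=4.5\times10^{-7}\left(\frac{\Minit}{10^9\,\text{g}}\right)^{3/2}.
\end{equation}
Changes in the number of relativistic species would only reduce this value. Setting $\kappa=0.3\,s_\text{ev}/(M\epsilon^{1/3})$ gives \eqref{eq:kappa}.

Later kicks redshift less, so the slow approach to extremality needs a check. There $M'-M=2\pi^2M^3T^2$, and the variance still to be acquired is $8\pi^2MT^3$. While Higgs bosons can be emitted, $T\propto t^{-1/2}$~\cite{BO}. The variance weighted by $s^2\propto t$ then converges, and it adds a number of order one to the factor $r^3$ in $\kappa^2$. Once $T\lesssim100$~GeV, the remaining variance is below $10^{-8}M_8^{1/3}$ in our velocity units and can be ignored. For $M\gtrsim10^9$~g, evaporation may continue after the binary has formed. Even the full recoil then changes $\ell$ by only about $2a\times0.3/(M\epsilon^{1/3})\lesssim0.1\,\Sigma$.

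Finally, a pair of progenitors has its coupling $k$ multiplied by $(r+1/r)/2$. The right side of \eqref{eq:xi} therefore has an extra term of at most $-(r-1)^2/(2r\lambda\xi^2)$ for $s<s_\text{ev}$. Integrating twice with $\xi\approx1$, up to $s\lesssim\lambda$, gives \eqref{eq:delta}.

\section{Appendix III: lower bounds}
For $0.6\le v\le1$, we have $1/(1+w^2)\le Y\le4.5$. The function $Ye^{-Y/2}$ has a single maximum, so on this interval it is at least $0.47/(1+w^2)$. Multiplying by $0.4/0.736$ gives the first bound in \eqref{eq:C}.

For the second bound, we use $v^{-14/15}/(1+w^2)\le Y\le v^{-14/15}/w^2$ for $v\le1$, together with
\begin{equation}
\int_0^\infty z^{-15/14}(1-e^{-z})\,dz=14\,\Gamma(13/14)~.
\label{eq:int}
\end{equation}
Writing the exponential as $1-(1-e^{-z})$ and extending the integral of the subtracted term to all $v$, we obtain
\begin{equation}
\int_0^1Ye^{-Y/2}dv\ge\frac{15\left[1-\Gamma(13/14)\,(2w^2)^{-1/14}\right]}{1+w^2}~.
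\end{equation}
The bound follows because $2^{-1/14}\,\Gamma(13/14)=0.996$ and $15/0.736>20$.

To derive \eqref{eq:floor}, follow a trajectory backward from $(I=0,\bm\ell)$ at time $t$, and let $\hat I=b/\ell^5$. As long as the magnitude of the angular momentum stays within $\ell/11$ of its final value, the first of Eqs.~\eqref{eq:secular} gives $I\le(11/10)^5\hat I$. Precession does not change this magnitude. The second equation then limits its total change to $\frac32(11/10)^{10}J\hat I^2$, which is less than $\ell/11$ if
\begin{equation}
\ell\ge\ell_J\equiv(43\,Jb^2)^{1/11}~.
\end{equation}
By continuity, such a trajectory never leaves the assumed range. Hence $\ell_0\le12\ell/11$ and $(11/12)^5\hat I\le I_0\le(11/10)^5\hat I$. Inserting these in \eqref{eq:F0},
\begin{equation}
\mathcal F_0\ge\frac{3\,(10/11)^{5/2}f_m}{4\pi\alpha^{1/4}\kappa^2\hat I^{1/2}}\;e^{-(\ell/\ell_\kappa)^7}~,
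\end{equation}
with $\ell_\kappa^7=2(11/12)^7\kappa^2b/\sqrt\alpha=3.44\,\kappa^2b$. The integrand of \eqref{eq:flux} is non-negative, so we may drop $\ell<\ell_J$. Using $\epsilon/(2\ell^5)=\hat I/t$ and then \eqref{eq:int},
\begin{align}
\Gm\,t&\ge\frac{2.1\,p_Jf_m\sqrt b}{\kappa^2}\int_{\ell_J}^\infty\frac{d\ell}{\ell^{3/2}}\,e^{-(\ell/\ell_\kappa)^7}\nonumber\\
&\ge\frac{4.2\,p_Jf_m\sqrt b}{\kappa^2}\left[\ell_J^{-1/2}-\Gamma(13/14)\,\ell_\kappa^{-1/2}\right].
\end{align}
Substituting $b=\kappa_0^{22/3}$ gives \eqref{eq:floor}.

\end{document}
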